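\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarkn*}{Remark on Notation}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Almost Everywhere Convergent Fourier Series for Singular Measures in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B05, 42A20; Secondary 42C15, 28A80}
\begin{abstract}
We construct, for an arbitrary singular Borel probability measure $\mu$ on $[0,1)^d$, a Parseval frame $\{g_n\}$ of $L^2(\mu)$ such that $\sum_n\langle f,g_n\rangle e^{2\pi in\cdot x}$ converges to $f$ almost everywhere for every $f\in L^1(\mu)$, and in norm for every $f\in L^p(\mu)$, $1\le p<\infty$. For $d=1$ the series runs over $n=0,1,2,\dots$. For $d\geq2$ it runs over a half-space and is summed over dilates of a box, which may be taken arbitrarily close to a cube. We also show that the series given by the Kaczmarz algorithm can diverge $\mu$-almost everywhere, even for a continuous function.
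\end{abstract}
\maketitle

\section{Introduction}

A measure $\mu$ is called spectral when $L^2(\mu)$ has an orthonormal basis of exponentials. Jorgensen and Pedersen \cite{JP98} discovered that the quaternary Cantor measure is spectral and that the ternary one is not, and the latter is now known to lack even a frame of exponentials \cite{DLT26}. Fourier expansions exist nonetheless. Herr and Weber \cite{HW17} proved that for each singular probability measure $\mu$ on $[0,1)$ there is a Parseval frame $\{g_n\}_{n=0}^\infty$ such that
\begin{equation}\label{HW}
f=\sum_{n=0}^\infty\langle f,g_n\rangle e^{2\pi inx}
\end{equation}
in norm for all $f\in L^2(\mu)$. The same expansion appears, in the language of the normalized Cauchy transform, in the work of Poltoratski\u{\i} \cite{Pol93}.

In several variables, Herr, Jorgensen and Weber \cite{HJW23} (for $d=2$) and Berner, Herr, Jorgensen and Weber \cite{BHJW24} (for all $d$) obtained iterated Fourier series with Parseval frame coefficients when $\mu$ is \emph{slice singular}. This means that the marginal distribution of $x_1$ is singular, as is almost every conditional distribution of $x_j$ given $x_1,\dots,x_{j-1}$. Further planar measures, among them the singular ones having a marginal comparable to Lebesgue measure, are treated in \cite{BGHJ24}. Measures on the line and measures that are not singular are studied in \cite{Ber24}, and unconditional convergence of \eqref{HW} in \cite{BHJ26}. All of these results concern convergence in $L^2(\mu)$, and those in several variables need a hypothesis beyond singularity.

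In this paper we remove the additional hypothesis and strengthen the convergence. Every singular measure, in every dimension, has a single Parseval frame whose Fourier series converge almost everywhere on all of $L^1(\mu)$ and in norm on every $L^p(\mu)$, $1\le p<\infty$. To our knowledge this is new even for $d=1$, where the frame of Herr and Weber does not in general have these properties.

\begin{definition}
A family $\{g_n\}\subset L^2(\mu)$ is a \textit{Parseval frame} if $\sum_n|\langle f,g_n\rangle|^2=\int|f|^2\,d\mu$ for all $f\in L^2(\mu)$. Here $\langle f,g\rangle=\int f\overline g\,d\mu$, a notation we also use when $f\in L^1(\mu)$ and $g$ is bounded.
\end{definition}

\begin{definition}
For $s>0$ and $\xi\in\R^d$, put
\[
|\xi|_s=\max_{1\le j\le d}s^j|\xi_j|,\qquad \ell_s(\xi)=\sum_{j=1}^d s^j\xi_j,\qquad \Lambda_s=\{n\in\Z^d:\ell_s(n)\ge0\}.
\]
The \textit{box sums} of a series $F=\sum c_ne^{2\pi in\cdot x}$ are $S_tF=\sum_{|n|_s\le t}c_ne^{2\pi in\cdot x}$, $t\geq 0$.
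\end{definition}

The boxes are cubes when $s=1$. When $d=1$, we have $\Lambda_s=\N_0=\{0,1,2,\dots\}$, and the box sums are the ordinary partial sums.

\subsection{The Kaczmarz Coefficients}
Write $e_n(x)=e^{2\pi in\cdot x}$. For a probability measure $\mu$ on $[0,1)$, the Kaczmarz algorithm is the recursion
\begin{equation}\label{kacz}
Q^\mu_{-1}f=0,\qquad Q^\mu_nf=Q^\mu_{n-1}f+\langle f-Q^\mu_{n-1}f,e_n\rangle e_n .
\end{equation}
The functions $Q_n^\mu f$ are the partial sums of \eqref{HW}, and \cite{HW17} deduces their convergence from a theorem of Kwapie\'n and Mycielski \cite{KM01}. Section 2.2 of \cite{HW17} also reports a comment of Poltoratski\u{\i} that they converge $\mu$-almost everywhere. We show in Section \ref{S:div} that this can fail.

Our coefficients are therefore built differently. We arrange for the box sums to follow a martingale, up to a small error. The construction uses the Hahn--Banach theorem, so it gives no closed formula like that of \cite{HW17}.

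\section{Main Results}

\begin{remarkn*}
We identify $[0,1)^d$ with $\T^d$ and write $m$ for Lebesgue measure. The norms of $L^p(m)$ and $L^p(\mu)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,\mu}$, and $\|F\|_{1,\infty}=\sup_\lambda\lambda\,m\{|F|>\lambda\}$. A polynomial is a trigonometric polynomial, and its spectrum is the set of its frequencies.
\end{remarkn*}

\begin{theorem}\label{main}
Let $\mu$ be a singular Borel probability measure on $\T^d$. For all but countably many $s>0$, and for every $s$ if $d=1$, there are simple functions $g_n$, $n\in\Lambda_s$, for which the sums
\[
S^\mu_tf=\sum_{n\in\Lambda_s,\ |n|_s\le t}\langle f,g_n\rangle e_n
\]
have the following properties.
\begin{enumerate}
\item[(i)] $\{g_n\}$ is a Parseval frame of $L^2(\mu)$.
\item[(ii)] If $f\in L^1(\mu)$, then $S_t^\mu f\to f$ $\mu$-almost everywhere as $t\to\infty$.
\item[(iii)] If $1\le p<\infty$ and $f\in L^p(\mu)$, then $S^\mu_tf\to f$ in $L^p(\mu)$.
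\item[(iv)] The operator $f\mapsto\sup_t|S_t^\mu f|$ is of weak type $(1,1)$ with respect to $\mu$, and is bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{enumerate}
Conversely, a Borel probability measure that admits a family satisfying \textup{(i)} and the case $p=2$ of \textup{(iii)}, for some $s$, is singular.
\end{theorem}

The proof has three stages. We show that a singular measure can be detected by polynomials with bounded partial sums and frequencies in a narrow cone. We then choose $s$ so that these cones avoid the edges of the box. Finally, we assemble the polynomials into a frame.

The first stage rests on the following form of a theorem of Vinogradov \cite{Vin76,Vin81}, which is a consequence of the Carleson--Hunt theorem.

\begin{theorem*}[Vinogradov]
Let $G$ be a polynomial on $\T$ with spectrum in $\N_0$. Suppose that
\[
\Big|\int F\overline G\,dm\Big|\le\sup_{N\geq0}\Big\|\sum_{n=0}^N\widehat F(n)e_n\Big\|_\infty
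\]
for every polynomial $F$ with spectrum in $\N_0$. Then $\|G\|_{1,\infty}\le C$, where $C$ is an absolute constant.
\end{theorem*}

\begin{definition}[Sectors]
A \textit{sector} is a closed cone $\Gamma\subset\R^d$, together with a signed coordinate $\theta(\xi)=\pm\xi_j$ that is positive on $\Gamma\setminus\{0\}$. Let $\Pi_N$ be the projection onto the frequencies with $\theta(n)\le N$. A \textit{$\Gamma$-polynomial} is a polynomial $F$ with spectrum in $\Gamma\setminus\{0\}$, and we set $\|F\|_\Gamma=\max_{N\ge1}\|\Pi_NF\|_\infty$. A \textit{test sequence} for $\Gamma$ is a sequence of $\Gamma$-polynomials with $\sup_k\|F_k\|_\Gamma<\infty$ and $\|F_k\|_2\to0$.
\end{definition}

\begin{lemma}\label{weak}
Let $\Gamma$ be a sector. Let $b$ be smooth and homogeneous of degree zero on $\R^d\setminus\{0\}$ and vanish off $\Gamma$. Let $b(D)$ be the corresponding Fourier multiplier on $\T^d$, with $b(0)=0$. Then for any finitely many polynomials $u_1,u_2,\dots$,
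\[
\Big\|\sum_Nb(D)\Pi_Nu_N\Big\|_{1,\infty}\le C_{b,\Gamma}\sum_N\|u_N\|_1 .
\]
\end{lemma}

\begin{proof}
Choose $\varphi,\psi\in C_c^\infty(\R^d)$ such that $\varphi$ is supported in the unit ball and equals $1$ near $0$, and $\psi=1$ on the compact set $\Gamma\cap\{\theta\le1\}$. Then $\beta=b(1-\varphi)\psi\in C_c^\infty(\R^d)$, and
\[
b(\xi)\mathbf 1_{\{\theta(\xi)\le N\}}=b(\xi)\varphi(\xi/N)+\mathbf 1_{\{\theta(\xi)\le N\}}\beta(\xi/N).
\]
By Poisson summation, the multipliers $\varphi(n/N)$ and $\beta(n/N)$ are bounded on $L^1(m)$ uniformly in $N$. Hence the sum in the lemma equals $b(D)v+G$, where $G=\sum_N\Pi_Nv_N$, the $v_N$ are $\Gamma$-polynomials, and $\|v\|_1+\sum\|v_N\|_1\le C\sum\|u_N\|_1$.

The Calder\'on--Zygmund operator $b(D)$ is of weak type $(1,1)$, which takes care of $b(D)v$. To estimate $G$, assume after a reflection that $\theta(\xi)=\xi_j$, and freeze the variables other than $x_j$. Then $G$ has only positive frequencies, and for a polynomial $F$ in $x_j$,
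\[
\Big|\int F\overline G\,dx_j\Big|=\Big|\sum_N\int(\Pi_NF)\overline{v_N}\,dx_j\Big|\le\sup_N\|\Pi_NF\|_\infty\sum_N\int|v_N|\,dx_j .
\]
Apply Vinogradov's theorem, and integrate the resulting bound for the distribution function over the frozen variables.
\end{proof}

For $d=1$, the next proposition is essentially a dual form of Oberlin's interpolation theorem \cite{Obe80}. The idea of comparing Vinogradov's estimate with the large values generated by a singular measure comes from that setting; see also \cite{HV81}.

\begin{proposition}\label{detect}
Let $\Gamma_1,\dots,\Gamma_r$ be sectors whose interiors cover $\R^d\setminus\{0\}$, and let $\nu$ be a finite positive singular measure on $\T^d$. If $\int F_k\,d\nu\to0$ for every test sequence of every $\Gamma_l$, then $\nu=0$.
\end{proposition}

\begin{proof}
Below, $c$ and $C$ denote positive constants that depend only on the sectors. Fix $\delta>0$. There is a $K\ge\|\nu\|$ such that for every $l$ and every $\Gamma_l$-polynomial $F$,
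\begin{equation}\label{HB}
\Big|\int F\,d\nu\Big|\le\delta\|F\|_{\Gamma_l}+K\|F\|_2 .
\end{equation}
Otherwise, for some $l$, there would be $F_k$ with $\|F_k\|_{\Gamma_l}=1$ and $\|\nu\|\ge|\int F_k\,d\nu|>\delta+k\|F_k\|_2$, and these would form a test sequence violating the hypothesis.

Let $\Phi$ be a Fej\'er kernel on $\T^d$, and put $u=\nu*\Phi$. Fix $l$, and consider the $\Gamma_l$-polynomials with spectrum in that of $\Phi$. For $N_0$ large, embed them in $C(\T^d)^{N_0}\times L^2(m)$ by $F\mapsto(\Pi_1F,\dots,\Pi_{N_0}F,F)$. By \eqref{HB} and the Hahn--Banach theorem, there are measures $\nu_N$ with $\sum\|\nu_N\|\le\delta$ and a function $h$ with $\|h\|_2\le K$ such that
\[
\widehat\nu(n)=\sum_{N\ge\theta(n)}\widehat{\nu_N}(n)+\widehat h(n)
\]
for all $n\in\Gamma_l\setminus\{0\}$ in the spectrum of $\Phi$. So if $b$ is as in Lemma \ref{weak} for $\Gamma_l$, then
\begin{equation}\label{split}
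b(D)u=\sum_Nb(D)\Pi_N(\nu_N*\Phi)+b(D)(h*\Phi).
\end{equation}

Take a smooth homogeneous partition of unity $\{\chi_l\}$ subordinate to the interiors of the $\Gamma_l$. Apply \eqref{split} and Lemma \ref{weak} with $b=\chi_l$ and with $b=-i\chi_l\xi_j/|\xi|$, and sum over $l$. Denoting the Riesz transforms by $\mathcal R_j$, and recalling that $\widehat u(0)\le K$, we obtain nonnegative functions $A$ and $B$ with
\[
V:=\Big(u^2+\sum_j(\mathcal R_ju)^2\Big)^{1/2}\le A+B,\qquad\|A\|_{1,\infty}\le C\delta,\qquad\|B\|_2\le CK .
\]

Let $\mathcal P_y$ be the Poisson semigroup, $M$ the Hardy--Littlewood maximal operator, and $q=d/(d+1)$. By the theorem of Stein and Weiss \cite{SW60}, the length of the conjugate harmonic system $(\mathcal P_yu,\mathcal P_y\mathcal R_1u,\dots,\mathcal P_y\mathcal R_du)$, raised to the power $q$, is subharmonic in the upper half-space. It is also bounded, and continuous up to the boundary. Therefore
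\[
(\mathcal P_yu)^q\le\mathcal P_y(V^q)\le CM(A^q)+CM(B^q).
\]
Since $q<1$, the operator $M$ is bounded on $L^{1/q,\infty}$ and on $L^{2/q}$. It follows that
\begin{equation}\label{tail}
m\Big\{\sup_{y>0}\mathcal P_yu>\lambda\Big\}\le\frac{C\delta}{\lambda}+\frac{CK^2}{\lambda^2}.
\end{equation}
As the order of $\Phi$ grows, $\mathcal P_yu\to\mathcal P_y\nu$ pointwise for each $y$. By Fatou's lemma, \eqref{tail} holds with $\nu$ in place of $u$.

Now let $\lambda>\|\nu\|$, and consider the maximal dyadic cubes $I$ with $\nu(I)>\lambda m(I)$. They satisfy $\nu(I)\le2^d\lambda m(I)$, and they cover $\nu$-almost every point because $\nu$ is singular. Their union thus has Lebesgue measure at least $2^{-d}\|\nu\|/\lambda$, and on it $\sup_y\mathcal P_y\nu>c\lambda$. Comparison with \eqref{tail} gives $\|\nu\|\le C\delta+CK^2/\lambda$. Let $\lambda\to\infty$, and then $\delta\to0$.
\end{proof}

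\begin{definition}[Sufficient Pairs]
Let $\Lambda\subset\Z^d$ and $s>0$. A sequence of polynomials $F_k$ with spectra in $\Lambda$ is \textit{admissible} if $\|F_k\|_2\to0$ and $\sup_{k,t}\|S_tF_k\|_\infty<\infty$. Let $\mathcal D(\Lambda,s)$ be the linear space of weak-$*$ limits in $L^\infty(\mu)$ of admissible sequences. The pair $(\Lambda,s)$ is \textit{sufficient} for $\mu$ if no nonzero element of $L^1(\mu)$ annihilates $\mathcal D(\Lambda,s)$.
\end{definition}

Deleting a fixed finite set of frequencies from $F_k$ changes all of its partial sums by $O(\|F_k\|_2)$, uniformly on $\T^d$. By letting that set grow slowly with $k$, we may always assume that the spectra of an admissible sequence, or of a test sequence, tend to infinity. This does not affect weak-$*$ limits.

\begin{lemma}\label{shape}
If $\mu$ is singular, then $(\Lambda_s,s)$ is sufficient for all but countably many $s>0$, and for all $s$ if $d=1$.
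\end{lemma}

\begin{proof}
Call a sector $\Gamma$, with $\theta=\pm\xi_j$, \emph{$s$-regular} if
\[
\ell_s(\xi)>0\quad\text{and}\quad s^j\theta(\xi)>s^i|\xi_i|\quad(i\ne j)
\]
for all $\xi\in\Gamma\setminus\{0\}$. On such a sector $|\xi|_s=s^j\theta(\xi)$, so its test sequences are admissible for $(\Lambda_s,s)$. Let $\mathcal T_s\subset\mathcal D(\Lambda_s,s)$ be the set of weak-$*$ limits of test sequences of $s$-regular sectors.

The set $\mathcal T_s$ is invariant under multiplication by $e_n$ for every $n\in\Z^d$. Indeed, if $\Gamma$ is $s$-regular, then $\Gamma\setminus\{0\}$ lies in the interior of an $s$-regular sector $\Gamma'$ with the same $\theta$. If $\{F_k\}$ is a test sequence for $\Gamma$ whose spectra tend to infinity, then for large $k$, $e_nF_k$ is a $\Gamma'$-polynomial with $\|e_nF_k\|_{\Gamma'}\le\|F_k\|_\Gamma$.

Let $B_s$ be a Borel set of maximal $\mu$-measure on which each member of $\mathcal T_s$ vanishes almost everywhere. If $g\in L^1(\mu)$ annihilates $\mathcal T_s$, then for each $\phi\in\mathcal T_s$ all Fourier coefficients of $\phi g\,d\mu$ vanish, and so $\phi g=0$. Hence $g=0$ almost everywhere off $B_s$. It remains to show that $\mu(B_s)=0$ for all but countably many $s$.

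Set $L=d-1+\binom d2$. Given $\xi\ne0$, there are at most $L$ values of $s>0$ for which $\ell_s(\xi)=0$ or $s^i|\xi_i|=s^j|\xi_j|\ne0$ for some $i\ne j$. For any other $s$, either $\xi$ or $-\xi$ is interior to an $s$-regular sector. So if $s_0,\dots,s_L$ are distinct, compactness gives a cover of $\R^d\setminus\{0\}$ by the interiors of finitely many sectors $\pm\Gamma$, each $\Gamma$ being $s_i$-regular for some $i$.

Let $\nu$ be the restriction of $\mu$ to $B_{s_0}\cap\dots\cap B_{s_L}$. A test sequence $\{F_k\}$ for such a $\Gamma$ is bounded in $L^\infty(\mu)$, and its subsequential weak-$*$ limits lie in $\mathcal T_{s_i}$. Thus $\int F_k\,d\nu\to0$. Complex conjugation gives the same conclusion for $-\Gamma$. By Proposition \ref{detect}, $\nu=0$.

Any $L+1$ of the sets $B_s$ therefore have a null intersection, and so $\sum_s\mu(B_s)\le L$. This proves the lemma, since $L=0$ when $d=1$.
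\end{proof}

The next lemma produces polynomials whose box sums travel from $0$ to a given function nearly along a straight line. Expansions made from such separated blocks follow the pattern of Menshov's representation theorem; see, for example, \cite{KO01}.

\begin{lemma}\label{block}
Let $(\Lambda,s)$ be sufficient for $\mu$. Let $h\in L^\infty(\mu)$, $1\le p<\infty$, and $\varepsilon,\gamma,R>0$. Then there are a number $R'\geq R+1$, a polynomial $P$ with spectrum in $\Lambda\cap\{R<|n|_s\le R'\}$, and a step function $\tau:[0,\infty)\to[0,1]$ equal to $0$ on $[0,R]$ and to $1$ on $[R',\infty)$, such that
\[
\|P\|_2=\gamma\qquad\text{and}\qquad\Big\|\sup_t|S_tP-\tau(t)h|\Big\|_{p,\mu}<\varepsilon .
\]
\end{lemma}

\begin{proof}
We first prove the statement with $\|P\|_2<\gamma$ in place of equality. By sufficiency, $\mathcal D(\Lambda,s)$ is dense in $L^p(\mu)$. Choose $\phi$ in it with $\|\phi-h\|_{p,\mu}<\varepsilon/3$, and an admissible sequence with weak-$*$ limit $\phi$ whose spectra tend to infinity. Let $C$ bound all of its box sums. By Mazur's theorem, we may replace the terms by convex combinations of later terms and assume that the sequence converges to $\phi$ in $L^p(\mu)$.

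Fix $J>3C/\varepsilon$. Select terms $F_1,\dots,F_J$ and radii $R=R_0<\dots<R_J$ such that $F_j$ has spectrum in $\{R_{j-1}<|n|_s\le R_j\}$, $\|F_j\|_2<\gamma$, and $\|F_j-\phi\|_{p,\mu}<\varepsilon/3$. Put $P_0=J^{-1}\sum F_j$ and $\tau(t)=J^{-1}\#\{j\geq1:R_j\le t\}$. At most one $F_j$ is partly summed at any time $t$, so
\[
|S_tP_0-\tau(t)h|\le\frac1J\sum_{j=1}^J|F_j-h|+\frac CJ .
\]
The right side has norm less than $\varepsilon$ in $L^p(\mu)$, and $\|P_0\|_2<\gamma$.

We now raise the $L^2(m)$ norm to $\gamma$. Fix a large integer $J'$. The set $\Lambda$ is infinite, since $\mathcal D(\Lambda,s)\neq\{0\}$. Choose $n\in\Lambda$ with $|n|_s>R_J$, apply the first part to $-e_n$ with inner radius $|n|_s$ and error $1/J'$, and add $e_n$ to the resulting polynomial. This gives $Z_1$ with
\[
\|Z_1\|_2\ge1,\qquad|Z_1|\le\rho_1,\qquad\sup_t|S_tZ_1|\le1+\rho_1,\qquad\text{where }\|\rho_1\|_{p,\mu}<1/J'.
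\]
Repeat this to obtain $Z_1,\dots,Z_{J'}$ with successive spectra. Their sum $Z$ satisfies $\|Z\|_2\ge\sqrt{J'}$ and $\|\sup_t|S_tZ|\|_{p,\mu}\le2$. By orthogonality, $P=P_0+\kappa Z$ has $\|P\|_2=\gamma$ for some $0<\kappa\le\gamma/\sqrt{J'}$. The error has grown by at most $2\gamma/\sqrt{J'}$, so it stays below $\varepsilon$ when $J'$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{shape}, the direct assertion follows once we construct $\{g_n\}_{n\in\Lambda}$ satisfying (i)--(iv) for an arbitrary sufficient pair $(\Lambda,s)$.

Start from the trivial partition of $\T^d$, and repeatedly split one cell into two cells of positive $\mu$-measure, in such a way that the partitions generate the Borel sets modulo null sets. The process terminates if $\mu$ has finite support. Let $E_k$ be the conditional expectation for the $k$th partition, with $E_0=0$. Then $E_kf=\sum_{i\le k}\langle f,h_i\rangle h_i$ for $f\in L^1(\mu)$, where $\{h_k\}$ is an orthonormal basis of $L^2(\mu)$ consisting of simple functions, the Haar system of $\mu$.

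List the pairs $(k,j)$, $j\ge0$, in a sequence in which $(k,j)$ precedes $(k,j+1)$ and $(k,0)$ precedes $(k+1,0)$. Apply Lemma \ref{block} to each pair in turn, taking for $R$ the radius $R'$ of the preceding step. At the step $(k,j)$, approximate the bounded function
\[
r_{k,j}=h_k-\sum_{i<j}P_{k,i}
\]
by a polynomial $P_{k,j}$ with $\|P_{k,j}\|_2^2=2^{-j-1}$, in such a way that the bounded function $\omega_{k,j}=\sup_t|S_tP_{k,j}-\tau_{k,j}(t)r_{k,j}|$ satisfies
\begin{equation}\label{err}
\|h_k\|_{\infty,\mu}\,\|\omega_{k,j}\|_{k+j,\mu}\le2^{-k-j}.
\end{equation}
Taking $t$ large shows that $|r_{k,j+1}|\le\omega_{k,j}$. The spectra of the $P_{k,j}$ are disjoint, so we may define
\[
g_n=\overline{\widehat{P_{k,j}}(n)}\,h_k\quad\text{for $n$ in the spectrum of $P_{k,j}$},
\]
and $g_n=0$ for all other $n$. Then
\[
\sum_n|\langle f,g_n\rangle|^2=\sum_k|\langle f,h_k\rangle|^2\sum_{j\ge0}2^{-j-1}=\|f\|_{2,\mu}^2,
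\]
which is (i).

Put $U_k=\sum_jP_{k,j}$ and $\tau_k=\tau_{k,0}$, so that $S_t^\mu f=\sum_k\langle f,h_k\rangle S_tU_k$. Say that a block has begun at time $t$ if $t$ exceeds its inner radius. Let $j=j_k(t)$ be the last index for which $P_{k,j}$ has begun, or $0$ if there is none. If $j=0$, then $|S_tU_k-\tau_k(t)h_k|\le\omega_{k,0}$. If $j\ge1$, then $\tau_k(t)=1$ and
\[
|S_tU_k-h_k|=|S_tP_{k,j}-r_{k,j}|\le\omega_{k,j}+|r_{k,j}|\le\omega_{k,j}+\omega_{k,j-1}.
\]
Since $|\langle f,h_k\rangle|\le\|h_k\|_{\infty,\mu}\|f\|_{1,\mu}$, we conclude that
\begin{equation}\label{shadow}
\Big|S_t^\mu f-\sum_k\tau_k(t)\langle f,h_k\rangle h_k\Big|\le\|f\|_{1,\mu}W_t,\qquad W_t=\sum_k\sum_{i\ge\max(j_k(t)-1,0)}\|h_k\|_{\infty,\mu}\,\omega_{k,i}.
\end{equation}
For each $p<\infty$, \eqref{err} bounds the $L^p(\mu)$ norms of all but finitely many terms of $W_0$, and the other terms are bounded functions. Hence $W_0\in L^p(\mu)$. Also $W_t\le W_0$, and $j_k(t)\to\infty$ for each $k$. By dominated convergence, $W_t\to0$ almost everywhere and in every $L^p(\mu)$, $p<\infty$.

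The sum subtracted in \eqref{shadow} is zero until the first block begins. After that it is a convex combination of $E_{k-1}f$ and $E_kf$, where $k$ is the last index for which $P_{k,0}$ has begun. This index tends to infinity with $t$, unless the Haar system is finite, in which case the sum eventually equals $f$. So (ii) and (iii) follow from martingale convergence. Finally,
\[
\sup_t|S_t^\mu f|\le\sup_k|E_kf|+\|f\|_{1,\mu}W_0,
\]
and (iv) follows from Doob's inequalities.

For the converse, let $E$ be the set on which the absolutely continuous part of $\mu$ has positive density. Fix $n\in\Z^d$, and put $F=\sum_{k\in\Lambda_s}\langle e_{-n},g_k\rangle e_k$, a unit vector in $L^2(m)$. Its box sums converge to $F$ in $L^2(m)$ and to $e_{-n}$ in $L^2(\mu)$, so $Fe_n=1$ $m$-almost everywhere on $E$. Hence
\[
m(E)=\int_EFe_n\,dm\le\Big(\sum_{\ell_s(k)\ge\ell_s(n)}|\widehat{\mathbf 1_E}(k)|^2\Big)^{1/2}.
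\]
Letting $\ell_s(n)\to\infty$ gives $m(E)=0$.
\end{proof}

For the measures considered in \cite{HJW23,BHJW24}, we can keep the nonnegative frequencies used there and sum over cubes.

\begin{corollary}\label{slice}
If $\mu$ is slice singular, then \textup{(i)--(iv)} hold for every $s>0$, with $\N_0^d$ in place of $\Lambda_s$.
\end{corollary}

\begin{proof}
We check that $(\N_0^d,s)$ is sufficient. Let $\mathcal D_1$ be the space $\mathcal D(\N_0,1)$ for the marginal distribution $\mu_1$ of $x_1$. By Lemma \ref{shape}, its annihilator in $L^1(\mu_1)$ is trivial. Let $\phi\in\mathcal D_1$ be the limit of an admissible sequence $F_k$ whose spectra tend to infinity, and let $n\in\N_0^d$. For large $k$, the box sums of $e_n(x)F_k(x_1)$ are $e_n$ times partial sums of $F_k$. Hence $e_n(x)\phi(x_1)\in\mathcal D(\N_0^d,s)$.

If $g\in L^1(\mu)$ annihilates this space, then $\int g\phi e_n\,d\mu=0$ for all $n\in\N_0^d$. Apply the F. and M. Riesz theorem to $\mu_1$, and then to the conditional distributions of $x_2,\dots,x_d$ in turn, to get $g\phi=0$. So the conditional expectation of $|g|$ given $x_1$ annihilates $\mathcal D_1$, and $g=0$.
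\end{proof}

\subsection{Limits on Frequencies and Summation}
When $d\ge2$, the exceptional set in Theorem \ref{main} can be infinite. For rational $s$, let $v\in\Z^d$ be a positive multiple of $(s,\dots,s^d)$, and let $\mu_s$ be the image of Lebesgue measure on $\T$ under $x\mapsto xv$. In $L^2(\mu_s)$, the function $e_{-v}$ is orthogonal to every $e_n$ with $n\in\Lambda_s$. Thus every rational $s$ is exceptional for a convex combination of all the $\mu_s$ with positive weights. The same example shows that Corollary \ref{slice} does not extend to all singular measures.

Nor can the dilates of a box be replaced by arbitrary rectangles or by balls, even with all of $\Z^d$ available and no condition on the coefficients.

\begin{proposition}\label{limits}
In each of the following cases, there are a singular probability measure $\mu$ on $\T^d$ and an $f\in L^2(\mu)$ to which no trigonometric series converges in $L^2(\mu)$:
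\begin{enumerate}
\item[(a)] $d\ge2$, with sums over $\{|n_j|\le N_j\text{ for all }j\}$ as $\min N_j\to\infty$;
\item[(b)] $d\ge4$, with sums over Euclidean balls $\{|n|\le t\}$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\mu=w(x_1)\,dx_1\times\delta_0$, where $w$ is a probability density with $1/w\in L^1(\T)$ that fails the Muckenhoupt condition $A_2$. By \cite{HMW73} and the uniform boundedness principle, the ordinary Fourier series of some $f\in L^2(w)$ diverges in $L^2(w)$.

Suppose that the rectangular sums of a series converge to this $f$. On the support of $\mu$ they have the form $\sum_{|k|\le N_1}a_k(N')e^{2\pi ikx_1}$, where $N'=(N_2,\dots,N_d)$. Ordinary Fourier coefficients are continuous functionals on $L^2(w)$, so $a_k(N')\to\widehat f(k)$ as $\min N'\to\infty$. Letting first $\min N'$ and then $N_1$ tend to infinity shows that the Fourier series of $f$ converges in $L^2(w)$, a contradiction.

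(b) Choose distinct radii $r_0,r_1,\ldots\in(0,1/2)$ with $r_i\to r_0$. Let $\sigma_i$ be normalized surface measure on $\{|x|=r_i\}$, and let $\mu$ be a convex combination of $\delta_0$ and the $\sigma_i$ with positive weights. Let $f$ be the indicator of $\{|x|=r_0\}$.

If the spherical sums of $\sum c_ne_n$ converge to $f$, then their values $a(t)$ at the atom $0$ are bounded. We have $\widehat{\sigma_i}(n)=\Omega(r_i|n|)$, where $|\Omega(t)|+|\Omega'(t)|\le C(1+t)^{-(d-1)/2}$. Summation by parts gives
\[
\int f\,d\sigma_i=\lim_{t\to\infty}\sum_{|n|\le t}c_n\Omega(r_i|n|)=-\int_0^\infty a(t)\,r_i\,\Omega'(r_it)\,dt .
\]
Since $d\ge4$, dominated convergence shows that the right side is continuous in the radius. But the left side is $1$ for $i=0$ and $0$ for $i\ge1$.
\end{proof}

We do not know whether exact cubes work for every singular measure when $d\geq2$ and all frequencies in $\Z^d$ are allowed.

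\section{Divergence of the Kaczmarz Series}\label{S:div}

We return to $d=1$. Poltoratski\u{\i} \cite{Pol93} proved that the Kaczmarz series is Abel summable to $f$ at $\mu$-almost every point. Its partial sums \eqref{kacz} can behave much worse.

\begin{theorem}\label{diverge}
There are a singular Borel probability measure $\mu$ on $\T$ and a continuous function $f$ such that $\sup_n|Q_n^\mu f(x)|=\infty$ for $\mu$-almost every $x$.
\end{theorem}

We will repeatedly split atoms into tight clusters. As in Kolmogorov's divergent Fourier series, Kronecker's theorem is used to align the terms of a discrete Hilbert transform.

\begin{lemma}\label{cluster}
For each $A>1$ there are an integer $N$, positive weights $w_0,\dots,w_N$ with sum $1$, nonintegral real numbers $x_1,\dots,x_N$, and real numbers $b_1,\dots,b_N$ such that:
\begin{enumerate}
\item[(a)] $\sum_yw_y/(y-x_j)=0$ for each $j$;
\item[(b)] $|\sum_jb_j/(y-x_j)|<3$ for $y=0,\dots,N$;
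\item[(c)] $\sup_{t>0}|\sum_jb_je^{-2\pi itx_j}/(y-x_j)|>A$ for all $y$ in a set $Y\subset\{0,\dots,N\}$ with $\sum_{y\in Y}w_y>1-1/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x_j\in(j-1,j)$, define the weights by
\[
\frac{\prod_{j=1}^N(z-x_j)}{\prod_{y=0}^N(z-y)}=\sum_{y=0}^N\frac{w_y}{z-y}.
\]
They are positive by interlacing, they sum to $1$, and they satisfy (a). Put $b_j=\min(j,N+1-j)/N$ for $1\le j\le N$, and $b_j=0$ for other $j$.

First take $x_j=j-\frac12$. Since $|b_{j+1}-b_j|\le1/N$,
\[
\Big|\sum_j\frac{b_j}{y-x_j}\Big|=\Big|\sum_{l=1}^N\frac{b_{y+1-l}-b_{y+l}}{l-\frac12}\Big|\le2 .
\]
Also $w_y=a_ya_{N-y}$, where $a_y=\prod_{l=1}^y(1-\frac1{2l})\le(y+1)^{-1/2}$. So for small $\gamma>0$, the complement of $Y=\{y:\gamma N\le y\le(1-\gamma)N\}$ has weight $O(\sqrt{\gamma+1/N})$. For $y\in Y$ and $1\le l\le\gamma N/2$ we have $b_{y+l}\ge\gamma/2$, whence
\[
\sum_j\frac{b_j}{|y-x_j|}\ge\frac\gamma2\log\frac{\gamma N}2 .
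\]
Choose $\gamma$ and then $N$ so that $Y$ has weight greater than $1-1/A$ and these sums exceed $A$.

Now move the $x_j$ slightly so that they become linearly independent over $\mathbb Q$, preserving the strict inequalities. By Kronecker's theorem, the supremum in (c) equals $\sum_jb_j/|y-x_j|$.
\end{proof}

\begin{lemma}\label{splitting}
Let $\rho$ be a finitely supported probability measure on $\T$, and let $A>1$ and $\eta>0$. By moving the mass of $\rho$ through distances less than $\eta$, one can obtain a finitely supported probability measure $\rho'$ such that
\begin{equation}\label{large}
\rho'\Big\{\max_{n\le n_0}|f-Q_n^{\rho'}f|>A\Big\}>1-\frac1A
\end{equation}
for some integer $n_0$ and some continuous $f$ with $\|f\|_\infty\le3$.
\end{lemma}

\begin{proof}
Take the data of Lemma \ref{cluster}. For small $\epsilon>0$, let $\rho'$ give mass $\rho(\{a\})w_y$ to the point $a+\epsilon y$, for each atom $a$ of $\rho$ and $0\le y\le N$. On $L^2(\rho')$ define $Tf=e_{-1}(f-\int f\,d\rho')$. Induction on \eqref{kacz} gives
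\[
T^{n+1}f=e_{-n-1}\,(f-Q_n^{\rho'}f).
\]

For an atom $a$ of $\rho$ and $z\in\mathbb C$ near some $x_j$, put
\[
\lambda_{a,z}=e^{-2\pi i(a+\epsilon z)},\qquad\phi_{a,z}=\frac{-2\pi i\epsilon}{1-\lambda_{a,z}e_1}.
\]
If $\int\phi_{a,z}\,d\rho'=-2\pi i\epsilon$, then direct substitution shows that $T\phi_{a,z}=\lambda_{a,z}\phi_{a,z}$. As $\epsilon\to0$, the value $\phi_{a,z}(a'+\epsilon y)$ tends to $1/(y-z)$ if $a'=a$, and to $0$ for every other atom $a'$ of $\rho$. The convergence is uniform for $z$ near $x_j$. Thus the holomorphic function $z\mapsto\int\phi_{a,z}\,d\rho'+2\pi i\epsilon$ tends uniformly to $\rho(\{a\})\sum_yw_y/(y-z)$, which has an isolated zero at $x_j$. By Hurwitz's theorem, it has a zero $z(a,j)$ that tends to $x_j$.

On the support of $\rho'$, define $f=\sum_{a,j}b_j\phi_{a,z(a,j)}$. By (b), $|f|<3$ there when $\epsilon$ is small, so $f$ has a continuous extension bounded by $3$. For fixed $t>0$ and $n=\lfloor t/\epsilon\rfloor$, we have $e^{2\pi ina}\lambda_{a,z(a,j)}^n\to e^{-2\pi itx_j}$. Consequently
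\[
|T^nf(a+\epsilon y)|\longrightarrow\Big|\sum_j\frac{b_je^{-2\pi itx_j}}{y-x_j}\Big|\qquad(\epsilon\to0).
\]
Use (c) to choose one $t$ for each $y\in Y$, and take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diverge}]
For continuous $f$, the coefficients of the polynomial $Q_n^\rho f$ are weak-$*$ continuous functions of $\rho$. So \eqref{large}, with $f$ and $n_0$ fixed, persists when the mass of $\rho'$ is moved through sufficiently small distances.

Starting from a point mass $\rho_1$, apply Lemma \ref{splitting} with $A=2,3,\dots$ to obtain measures $\rho_k$ and functions $f_k$. After step $k$, choose $\eta_k>0$ so small that \eqref{large} survives displacements of size $2\eta_k$ and that $\eta_k\cdot\#\operatorname{supp}\rho_k<1/k$. Require all later displacements to total less than $\eta_k$. The $\rho_k$ then converge to a probability measure $\mu$ whose support is Lebesgue null. Writing $f^*=\sup_n|f-Q^\mu_nf|$, we have
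\[
\|f_k\|_\infty\le3,\qquad\mu\{f_k^*>k\}>1-1/k .
\]

We finish with a standard category argument. For each positive integer $M$, the set
\[
O_M=\{f\in C(\T):\mu\{f^*>M\}>1-1/M\}
\]
is open, because each $Q_n^\mu$ is continuous on $C(\T)$. To see that it is dense, fix $f\in C(\T)$ and $\varepsilon>0$. At a point where $f_k^*>k$, the set of $\alpha\in[0,\varepsilon]$ with $(f+\alpha f_k)^*\le M$ has diameter at most $2M/k$. By Fubini's theorem, some $\alpha\in[0,\varepsilon]$ satisfies
\[
\mu\{(f+\alpha f_k)^*\le M\}\le\frac1k+\frac{2M}{k\varepsilon},
\]
which is less than $1/M$ for large $k$. So $O_M$ contains a function within $3\varepsilon$ of $f$. By Baire's theorem, $\bigcap_MO_M$ is nonempty, and each of its members has $f^*=\infty$ $\mu$-almost everywhere.
\end{proof}

For this measure, the frame of \cite{HW17} gives an almost everywhere divergent series for a continuous function, while the frame of Theorem \ref{main} gives an almost everywhere convergent series for every integrable function.

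\end{document}
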